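\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\Q}{\mathsf{Q}}
\renewcommand{\H}{\mathrm{H}}
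\renewcommand{\a}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\what}{\widehat}
\newcommand{\La}{\Lambda}
\newcommand{\bx}{\boldsymbol{x}}

\title{Derived Double Centralizers of Non-Compact Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a commutative noetherian ring, and let $M$ be a bounded complex with
finitely generated cohomology and support $V(\a)$. For perfect $M$, a theorem of
Porta, Shaul and Yekutieli identifies the {\em derived double centralizer} of $M$
with the $\a$-adic completion of $A$. When $A$ has a dualizing complex, we find
all $M$ for which this conclusion holds. The condition is the vanishing of certain
morphisms in a {\em Verdier quotient}, at the primes in the {\em cosupport} of $A$.
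We then show that a functorial form of the theorem holds for every $M$ exactly when
$A$ is locally a complete intersection. The same is true of the original form for
Gorenstein, Golod, monomial and several other classes of rings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A$ be a commutative noetherian ring, with derived category $\D(A)$. We write
$\Df(A)$ for the subcategory of complexes whose total cohomology is finitely
generated. Take $M \in \Df(A)$ and a K-projective resolution $P \to M$, and put
$B := \End_A(P)$. The graded $A$-algebra
\[ \Ext_B(P) := \bigoplus\nolimits_i \Hom_{\D(B)}(P, P[i]) \]
is the {\em derived double centralizer} of $M$. Up to isomorphism it does not depend
on $P$ \cite[Corollary 2.4]{PSY2}.

Let $\a$ be an ideal such that $V(\a)$ is the support of $M$, and let $\what{A}$ be
the $\a$-adic completion. The complex $M$ generates the category of $\a$-torsion
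complexes, and it is a compact generator precisely when it is perfect. In that case
Porta, Shaul and Yekutieli \cite{PSY2} prove that $\Ext_B(P) \cong \what{A}$. The
methods of Dwyer, Greenlees and Iyengar \cite{DGI1} give the same conclusion when
$M$ is only {\em proxy-small}, and an example of Efimov \cite{Ef} shows that some
hypothesis on $M$ is needed. We determine the exact hypothesis.

For a prime $\p$, let $K_\p$ be the Koszul complex over $A_\p$ on generators of
$\p$, and let $K_\p^\vee$ be its Matlis dual. Consider the Verdier quotient
\[ \Q_\p := \Df(A_\p) / \thick(M_\p) . \]
The {\em cosupport} of $A$ is the set of primes $\p$ with
$\RHom_A(k(\p), A) \neq 0$. Our main result is the following; it is contained in
Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\begin{thm} \label{thm:A}
Assume that $A$ has a dualizing complex. There is an isomorphism of graded
$A$-algebras $\Ext_B(P) \cong \what{A}$ if and only if
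\[ \Hom_{\Q_\p}(K_\p, K_\p^\vee[i]) = 0 \]
for all $i \in \mathbb{Z}$ and all $\p \in V(\a) \cap \cosupp A$. If $A$ is
Gorenstein, this holds if and only if $K_\p \in \thick(M_\p)$ for all such $\p$.
\end{thm}

For a Gorenstein algebra of finite type over a field, it follows that the known
sufficient condition, proxy-smallness, is also necessary. For complete local rings
the theorem reaches further: it is enough that $\thick(M)$ contain one nonzero
perfect complex, of any support. The answer can change when $A$ is completed
(Example \ref{exa:dvr}).

Next we ask over which rings no hypothesis on $M$ is needed. The second result is
contained in Theorems \ref{thm:ci} and \ref{thm:classes}.

\begin{thm} \label{thm:B}
Let $A$ be any commutative noetherian ring.
\begin{enumerate}
\item $A$ is locally a complete intersection if and only if the canonical morphism
$\what{A} \ot_A N \to \RHom_B(P, P \ot_A N)$ is an isomorphism for every
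$M \in \Df(A)$ and every finitely generated module $N$.
\item Suppose that the localization of $A$ at each maximal ideal is Gorenstein,
Golod or monomial, or else has algebraically closed residue field and is quadratic
or of codepth at most $3$. Then $A$ is locally a complete intersection if and only
if $\Ext_B(P) \cong \what{A}$ for every $M \in \Df(A)$.
\end{enumerate}
\end{thm}

We expect (2) to hold with no assumption on the local rings, but have not proved
this; see Remark \ref{rem:open}. Earlier work is discussed in Remark
\ref{rem:history}.

The proofs go as follows. Grothendieck duality converts the double centralizer into
an evaluation morphism, and the cone of that morphism computes Hom groups in a
Verdier quotient (Section \ref{sec:verdier}). The cosupport records which parts of
the cone survive dualization. For the non-Gorenstein cases of Theorem
\ref{thm:B}(2) we construct a nonzero morphism $K_\m \to K_\m^\vee[i]$ in a suitable
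quotient, and detect it in the singularity category of a hypersurface.

\section{Support, Cosupport and Proxy-Smallness} \label{sec:supp}

In this section $A$ is noetherian. We denote by $\thick(M)$ the smallest thick
subcategory containing $M$, and by $K(\a)$ the Koszul complex on a finite sequence
generating $\a$. Thus $K_\p = K(\p)_\p$. This is a finite direct sum of shifts of
the Koszul complex on a minimal generating sequence of $\p A_\p$, so the choice of
sequence will not matter.

The complexes with finite length cohomology supported at a maximal ideal $\m$ form
equivalent categories over $A$, over $A_\m$ and over the completion of $A_\m$. We
identify these categories.

For $X \in \D(A)$ put
\[ \supp X := \{ \p \mid k(\p) \Lot_A X \neq 0 \}, \qquad
\cosupp X := \{ \p \mid \RHom_A(k(\p), X) \neq 0 \} . \]
On $\Df(A)$ the first set is the usual support. The residue fields generate $\D(A)$
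as a localizing subcategory \cite{Ne}, so both sets are nonempty when $X \neq 0$.
Since $k(\p) \Lot_A X$ is a direct sum of shifts of $k(\p)$, adjunction gives the
formula
\begin{equation} \label{eqn:cosupp}
\cosupp \RHom_A(X, Y) = \supp X \cap \cosupp Y
\end{equation}
of \cite{BIK}. Also,
\begin{equation} \label{eqn:supp}
\p \in \supp X \iff \Hom_{A_\p}(K_\p, X_\p) \text{ is not acyclic}.
\end{equation}
Indeed, the dual of $K_\p$ lies in $\thick(k(\p))$, and its tensor product with
$k(\p)$ is a nonzero sum of shifts of $k(\p)$.

The cosupport of $A$ contains every maximal ideal. For a complete local ring it
contains nothing else \cite[Proposition 4.19]{BIK}. For an algebra of finite type
over a field it is all of $\Spec A$ \cite{Na}.

\begin{dfn}[\cite{DGI1, DGI2}]
Let $M \in \Df(A)$ have support $V(\a)$. It is {\em proxy-small} if
$K(\a) \in \thick(M)$. If $(A, \m)$ is local and $M \neq 0$, then $M$ is
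{\em virtually small} if $K_\m \in \thick(M)$.
\end{dfn}

By the Hopkins--Neeman theorem \cite{Ne}, the first condition says that $\thick(M)$
contains a perfect complex with the same support as $M$. The second says that it
contains a nonzero perfect complex.

We shall use the following results of Pollitz and Letz. A convenient summary is in
\cite[Sections 1 and 2]{BGP}.

\begin{thm}[\cite{Po1, Le}] \label{thm:pollitz}
\begin{enumerate}
\item If $A$ is locally a complete intersection, then every object of $\Df(A)$ is
proxy-small.
\item If a local ring $R$ is not a complete intersection, then some nonzero object
of $\Df(R)$ is not virtually small.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Po1, Po2}] \label{thm:variety}
Let $(Q, \n, k)$ be a complete regular local ring with $k$ algebraically closed, and
let $R = Q/I$ with $I \subset \n^2$. For $f \in I \setminus \n I$, the finiteness of
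$\pd_{Q/(f)} R$ depends only on the class of $f$ in $I/\n I$. If $R$ is not a
complete intersection, then $\pd_{Q/(f)} R = \infty$ for some such $f$.
\end{thm}

\section{The Derived Double Centralizer and Completion} \label{sec:dc}

In this section $A$ is any commutative ring, and $\a$ is a finitely generated ideal.

A complex $X$ is {\em derived complete} if $\RHom_A(A[1/a], X) = 0$ for all
$a \in \a$. Every $N \in \D(A)$ has a universal morphism $N \to \what{N}$ to a
derived complete complex. This morphism becomes invertible after applying
$K(\a) \ot_A -$, and that functor is conservative on derived complete complexes
\cite[Tag 091N]{SP}. If $\a$ is weakly proregular, for instance if $A$ is
noetherian, then $\what{A}$ is the ordinary completion \cite{PSY1}. If $A$ is
noetherian and $N \in \Df(A)$, then $\what{N} \cong \what{A} \ot_A N$.

Let $M$ be a complex such that $A[1/a] \ot_A M$ is acyclic for all $a \in \a$. Let
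$P \to M$ be a K-projective resolution, and put $B := \End_A(P)$. Choose a
K-projective resolution $\pi : \tilde{P} \to P$ of DG $B$-modules. For a complex $N$
define
\[ \Phi(N) := \Hom_B(\tilde{P}, P \ot_A N) , \qquad
\eta_N : N \to \Phi(N) , \quad \eta_N(n)(p) := \pm\, \pi(p) \ot n . \]
All signs follow the Koszul rule. We have $\H(\Phi(A)) = \Ext_B(P)$, and
$\H(\eta_A)$ is the structure homomorphism of this $A$-algebra. If $L$ is a bounded
complex of finitely generated projective modules, then
$L \ot_A \eta_N \cong \eta_{L \ot_A N}$.

The complex $\Phi(N)$ is derived complete, because
\[ \RHom_A(A[1/a], \Phi(N)) \cong \RHom_B(A[1/a] \ot_A P, \, P \ot_A N) = 0 . \]
So $\eta_N$ induces a morphism $\what{N} \to \Phi(N)$.

\begin{dfn}
The complex $M$ {\em completes $N$} if $\what{N} \to \Phi(N)$ is an isomorphism in
$\D(A)$. Equivalently, $K(\a) \ot_A \eta_N$ is an isomorphism.
\end{dfn}

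\begin{lem} \label{lem:algebra}
Assume that $\a$ is weakly proregular. Then $M$ completes $A$ if and only if
$\Ext_B(P) \cong \what{A}$ as graded $A$-algebras. Such an isomorphism is unique.
\end{lem}

\begin{proof}
An algebra isomorphism identifies $\eta_A$ with the morphism $A \to \what{A}$, so it
forces $M$ to complete $A$.

Conversely, suppose $M$ completes $A$. Then $E := \Ext_B(P)$ is concentrated in
degree $0$, and there is an $A$-linear bijection $\what{A} \to E$ preserving $1$.
Modulo $\a^n$ it is the structure homomorphism $A/\a^n \to E/\a^n E$. Since $E$ is
$\a$-adically separated, the bijection is multiplicative. The same reduction modulo
$\a^n$ proves uniqueness.
\end{proof}

The next result is essentially due to Dwyer, Greenlees and Iyengar \cite{DGI1}. A
compact generator of the torsion category satisfies its hypothesis, so together with
Lemma \ref{lem:algebra} it contains the main theorem of \cite{PSY2}.

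\begin{prop} \label{prop:proxy}
If $K(\a) \in \thick(M)$, then $M$ completes every $N \in \D(A)$.
\end{prop}

\begin{proof}
For a K-projective complex $L$, evaluation gives a morphism
\[ L \ot_A N \to \RHom_B \bigl( \Hom_A(L, P), \, P \ot_A N \bigr) . \]
This is a morphism of triangulated functors of $L$. It is invertible for $L = P$,
hence for all $L \in \thick(P)$. For $L = K(\a)$ it is isomorphic to
$K(\a) \ot_A \eta_N$.
\end{proof}

\section{Supplement on Verdier Quotients} \label{sec:verdier}

From now on $A$ is noetherian, $M \in \Df(A)$, and $V(\a) = \supp M$. Put
$\Q := \Df(A)/\thick(M)$. For $X \in \Df(A)$ consider the evaluation morphism and
its cone:
\[ \epsilon_X : \Hom_A(P, X) \ot_B \tilde{P} \to X , \qquad
W(X) := \cone(\epsilon_X) . \]
If $L$ is a bounded complex of finitely generated projective modules, then
$W(L \ot_A X) \cong L \ot_A W(X)$.

The next lemma is a case of the formula for morphisms in a DG quotient \cite{Dr}.
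We give a direct proof.

\begin{lem} \label{lem:verdier}
For $L$ and $X$ as above,
$\H^i \bigl( \Hom_A(L, W(X)) \bigr) \cong \Hom_{\Q}(L, X[i])$.
\end{lem}

\begin{proof}
It is enough to treat $i = 0$. Choose a semi-free resolution $Z \to \Hom_A(P, X)$ of
right DG $B$-modules, so that $W(X) \cong \cone(Z \ot_B P \to X)$. The module $Z$ is
the filtered union of the DG submodules $Z_\alpha$ that are spanned by finite subsets
of its semi-basis. Each $Z_\alpha \ot_B P$ lies in $\thick(M)$. Put
\[ X_\alpha := \cone(Z_\alpha \ot_B P \to X) , \qquad
h(Y) := \varinjlim\nolimits_\alpha \Hom_{\D(A)}(Y, X_\alpha) . \]
Then $h$ is a cohomological functor on $\Df(A)$. For K-projective $Y$ we have
$\Hom_A(Y, Z_\alpha \ot_B P) \cong Z_\alpha \ot_B \Hom_A(Y, P)$, and therefore
\[ h(Y) \cong \H^0 \Bigl( \cone \bigl( Z \ot_B \Hom_A(Y, P) \to \Hom_A(Y, X)
\bigr) \Bigr) . \]
Taking $Y = L$ gives $h(L) \cong \H^0(\Hom_A(L, W(X)))$. Taking for $Y$ the shifts of
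$P$ shows that $h$ vanishes on $\thick(M)$.

Each $X \to X_\alpha$ is invertible in $\Q$, so there is a natural map
$h(Y) \to \Hom_\Q(Y, X)$. A morphism $Y \to X_\alpha$ that vanishes in $\Q$ factors
through an object of $\thick(M)$, and hence it vanishes in $h(Y)$. This proves
injectivity. Any morphism $Y \to X$ in $\Q$ has the form $g s^{-1}$, where
$g : Y' \to X$, and $s : Y' \to Y$ has its cone in $\thick(M)$. As $h(s)$ is
bijective, the class of $g$ in $h(Y')$ comes from $h(Y)$. This proves surjectivity.
\end{proof}

Let $A \to A'$ be a flat homomorphism of noetherian rings, and denote base change by
a prime. For $X \in \Df(A)$ the map $A' \ot_A \Hom_A(P, X) \to \Hom_{A'}(P', X')$ is
a quasi-isomorphism. In particular, $A' \ot_A B \to \End_{A'}(P')$ is a
quasi-isomorphism of DG algebras. Hence
\begin{equation} \label{eqn:base}
A' \ot_A W(X) \cong W'(X') ,
\end{equation}
where $W'$ is formed using $M'$. Combining (\ref{eqn:base}), (\ref{eqn:supp}) and
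Lemma \ref{lem:verdier}, we get:

\begin{cor} \label{cor:suppW}
A prime $\p$ lies outside $\supp W(X)$ if and only if
$\Hom_{\Q_\p}(K_\p, X_\p[i]) = 0$ for all $i$.
\end{cor}

\section{The Main Theorem} \label{sec:main}

We keep the setup of Section \ref{sec:verdier}, and write
$\Sigma := \supp M \cap \cosupp A$. Matlis duality over $A_\p$ is denoted by
$(-)^\vee$.

\begin{thm} \label{thm:main}
Assume that $A$ has a dualizing complex, or that $\supp M$ consists of one maximal
ideal. Let $N \in \Df(A)$. Then $M$ completes $N$ if and only if
\[ \Hom_{\Q_\p} \bigl( K_\p, \, (K_\p \ot_{A_\p} N_\p)^\vee [i] \bigr) = 0
\quad \text{for all } \p \in \Sigma \text{ and } i \in \mathbb{Z} . \]
In particular, $\Ext_B(P) \cong \what{A}$ if and only if
$\Hom_{\Q_\p}(K_\p, K_\p^\vee[i]) = 0$ for all such $\p$ and $i$.
\end{thm}

The proof needs one more lemma. For a bounded complex of injective modules $J$ we
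write $X^J := \Hom_A(X, J)$.

\begin{lem} \label{lem:dual}
Let $N \in \Df(A)$. Assume either that $J$ is a dualizing complex, or that $J$ is the
injective hull of $A/\m$ for a maximal ideal $\m$ and $\supp N \subset \{\m\}$. Then
$N^J \in \Df(A)$, and $\cone(\eta_N) \cong W(N^J)^J[1]$.
\end{lem}

\begin{proof}
The cohomology modules of $P \ot_A N$ are finitely generated. In the second case they
have finite length and are supported at $\m$. By Grothendieck duality
\cite[Section V.2]{Ha} or by Matlis duality, $N^J \in \Df(A)$, and the biduality maps
of $N$ and of $P \ot_A N$ are quasi-isomorphisms. The latter map is $B$-linear. Since
$(P \ot_A N)^J \cong \Hom_A(P, N^J)$, we obtain a quasi-isomorphism
\[ \Phi(N) \to \Hom_B \bigl( \tilde{P}, \, \Hom_A(P, N^J)^J \bigr)
\cong \bigl( \Hom_A(P, N^J) \ot_B \tilde{P} \bigr)^J . \]
Its composition with $\eta_N$ sends $n$ to the map
$g \ot p \mapsto \pm\, g(\pi(p))(n)$. This composition is the biduality map
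$N \to N^{JJ}$ followed by $(\epsilon_{N^J})^J$. The formula for the cone follows.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
First let $J$ be a dualizing complex, and put $U := K(\a) \ot_A W(N^J)$. Koszul
complexes are self-dual up to shift. So by Lemma \ref{lem:dual} the cone of
$K(\a) \ot_A \eta_N$ is a shift of $U^J$. By (\ref{eqn:cosupp}), $M$ completes $N$ if
and only if $\supp U \cap \cosupp J$ is empty.

Applying (\ref{eqn:cosupp}) to $A \cong \RHom_A(J, J)$, and using
$\supp J = \Spec A$, we get $\cosupp J = \cosupp A$. Moreover
$\supp U = V(\a) \cap \supp W(N^J)$. Thus $M$ completes $N$ if and only if $\Sigma$
is disjoint from $\supp W(N^J)$.

A prime $\p$ belongs to $\supp W(N^J)$ if and only if it belongs to the support of
\[ K(\p) \ot_A W(N^J) \cong W(K(\p) \ot_A N^J) . \]
By local duality, $(K(\p) \ot_A N^J)_\p$ is a shift of $(K_\p \ot_{A_\p} N_\p)^\vee$.
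Corollary \ref{cor:suppW} now gives the criterion.

Next suppose $\supp M = \{\m\}$, so that $\Sigma = \{\m\}$. Let $J$ be the injective
hull of $A/\m$, and put $X := (K(\m) \ot_A N)^J$. By Lemma \ref{lem:dual} the cone of
$K(\m) \ot_A \eta_N$ is $W(X)^J[1]$. It vanishes if and only if $W(X)_\m = 0$. By
(\ref{eqn:base}) we have $\supp W(X) \subset \{\m\}$, so this happens if and only if
$\m \notin \supp W(X)$. Again Corollary \ref{cor:suppW} applies.

The last assertion is the case $N = A$, by Lemma \ref{lem:algebra}.
\end{proof}

\begin{cor} \label{cor:main}
Under the hypothesis of Theorem \textup{\ref{thm:main}}, consider these conditions.
\begin{enumerate}
\item[(a)] $M$ is proxy-small.
\item[(b)] $M_\p$ is virtually small for every $\p \in \Sigma$.
\item[(c)] $M$ completes every $N \in \Df(A)$.
\item[(d)] $M$ completes $A/\p$ for every $\p \in \Sigma$.
\item[(e)] For every $\p \in \Sigma$, the category $\thick(M_\p)$ contains $K_\p$ or
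$K_\p^\vee$.
\item[(f)] $\Ext_B(P) \cong \what{A}$ as graded $A$-algebras.
\end{enumerate}
Then \textup{(a) $\Rightarrow$ (b) $\Leftrightarrow$ (c) $\Leftrightarrow$ (d)
$\Rightarrow$ (e) $\Rightarrow$ (f)}. If $A_\p$ is Gorenstein for all
$\p \in \Sigma$, then \textup{(f) $\Rightarrow$ (b)}. If $\Sigma = \supp M$, for
instance if $A$ is of finite type over a field, then \textup{(b) $\Rightarrow$ (a)}.
\end{cor}

\begin{proof}
Condition (b) says that $K_\p = 0$ in $\Q_\p$ for all $\p \in \Sigma$. So
(b) $\Rightarrow$ (c) and (e) $\Rightarrow$ (f) follow from the theorem. The
implications (c) $\Rightarrow$ (d) and (b) $\Rightarrow$ (e) are trivial, and
(a) $\Rightarrow$ (c) is Proposition \ref{prop:proxy}.

Assume (d). The complex $(K_\p \ot k(\p))^\vee$ is a nonzero sum of shifts of
$k(\p)$, so $\Hom_{\Q_\p}(K_\p, k(\p)[i]) = 0$ for all $i$. Since
$K_\p \in \thick(k(\p))$, the identity of $K_\p$ vanishes in $\Q_\p$. This is (b).
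If $A_\p$ is Gorenstein, then $K_\p^\vee$ is a shift of $K_\p$, and (f) gives the
same vanishing.

Finally assume (b) and $\Sigma = V(\a)$. The support of $W(K(\a))$ lies in $V(\a)$ by
(\ref{eqn:base}), and it misses $\Sigma$ by Corollary \ref{cor:suppW}. So
$W(K(\a)) = 0$. By Lemma \ref{lem:verdier} the identity of $K(\a)$ vanishes in $\Q$,
which is (a).
\end{proof}

The Gorenstein hypothesis cannot be omitted. A dualizing complex over a
non-Gorenstein artinian local ring satisfies (e) but not (b), since $A$ would
otherwise have finite injective dimension.

\begin{exa} \label{exa:dvr}
Let $A_0$ be an artinian Gorenstein local $k$-algebra with residue field $k$ that is
not a complete intersection. Let $M_0 \in \Df(A_0)$ be nonzero and not virtually
small. Let $V$ be $k[[t]]$ or $k[t]_{(t)}$, with fraction field $F$, and put
\[ A := A_0 \ot_k V , \qquad M := (M_0 \ot_k V) \oplus k . \]
The ring $A$ is Gorenstein, with two primes $\q \subset \m$, and we can take
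$\a = 0$. The complex $M$ is virtually small, because $k$ is a summand.

An artinian local ring $A_0$ lies in $\thick(M_0)$ if and only if $W(A_0) = 0$, by
Lemma \ref{lem:verdier}. So (\ref{eqn:base}) shows that $M_\q = M_0 \ot_k F$ is not
virtually small. In particular $M$ is not proxy-small.

For $V = k[[t]]$ we have $\Sigma = \{\m\}$, and hence $\Ext_B(P) \cong A$. For
$V = k[t]_{(t)}$ we have $\RHom_A(A_\q, A) \cong \RHom_V(F, A) \neq 0$, as $V$ is not
complete. Since $A_\q \in \thick(k(\q))$, this gives $\q \in \Sigma$. Hence
$\Ext_B(P) \not\cong A$.
\end{exa}

\section{Complete Intersections} \label{sec:ci}

\begin{thm} \label{thm:ci}
The following are equivalent for a noetherian ring $A$.
\begin{enumerate}
\item $A$ is locally a complete intersection.
\item Every $M \in \Df(A)$ completes every $N \in \D(A)$.
\item For each maximal ideal $\m$, every $M \in \Df(A)$ with support $\{\m\}$
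completes $A/\m$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:pollitz}(1) and Proposition \ref{prop:proxy} give
(1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. Suppose $A_\m$ is not a
complete intersection. By Theorem \ref{thm:pollitz}(2) some nonzero
$X \in \Df(A_\m)$ is not virtually small. Then $M := K_\m \ot X$ has support
$\{\m\}$, and it is not virtually small because it lies in $\thick(X)$. By Corollary
\ref{cor:main} it does not complete $A/\m$.
\end{proof}

We turn to the case $N = A$. Let $(R, \m, k)$ be local, and write its completion as
$Q/I$, where $(Q, \n)$ is a complete regular local ring and $I \subset \n^2$. We call
$R$ {\em monomial}, respectively {\em quadratic}, if we can take
$Q = k[[x_1, \ldots, x_e]]$ with $I$ generated by monomials, respectively by
quadratic forms. The {\em codepth} of $R$ is $\pd_Q(Q/I)$.

\begin{thm} \label{thm:classes}
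Let $\m$ be a maximal ideal of $A$ such that $R := A_\m$ is not a complete
intersection. Assume one of the following.
\begin{enumerate}
\item[(a)] $R$ is Gorenstein.
\item[(b)] $R$ is Golod.
\item[(c)] $R$ is monomial.
\item[(d)] $k$ is algebraically closed, and $R$ is quadratic.
\item[(e)] $k$ is algebraically closed, and the minimal free resolution of $Q/I$ over
$Q$ admits a commutative DG algebra structure. By \cite{BE}, such a structure exists
in codepth at most $3$.
\end{enumerate}
Then there is $M \in \Df(A)$ with support $\{\m\}$ whose derived double centralizer
is not isomorphic to the $\m$-adic completion of $A$.
\end{thm}

Theorem \ref{thm:B}(2) follows from this theorem and Theorem \ref{thm:ci}. The proof
takes some preparation, in which we write $\H_i := \H^{-i}$. We work with $R = Q/I$
in one of two settings.
\begin{enumerate}
\item[(L)] $Q$ is a complete regular local ring, $I \subset \n^2$, and
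$f \in I \setminus \n I$. A class in $\H_i(X)$ has {\em weight} $i$.
\item[(G)] $Q$ is a standard graded polynomial ring over $k$, $I \subset \n^2$ is
homogeneous, and $f \in I$ is a nonzero quadric. All DG modules have an internal
grading, and shifts include internal shifts. A class in $\H_i(X)$ of internal degree
$j$ has {\em weight} $j - i$.
\end{enumerate}

Let $\bx$ be a minimal generating sequence of $\n$, linear in setting (G). Put
$S := Q/(f)$, and let $K := K(R; \bx)$ be the Koszul DG algebra. Then
$\H(K) = \Tor^Q(k, R)$. In both settings $\H_0(K) = k$ has weight $0$, and the rest
of $\H(K)$ has weight $\geq 1$.

The Koszul algebra $K(Q; \bx, f)$ maps quasi-isomorphically onto $K(S; \bx)$, and
also onto the exterior algebra
\[ \La := K(k; f) = k \oplus k z , \qquad z \in \La_1 . \]
We identify $\D(K(S; \bx))$ with $\D(\La)$ in this way. Thus each DG $K$-module gives
an object of $\D(\La)$, and the objects of $\thick(\La)$ are perfect over $S$. The
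class $z \cdot 1 \in \H_1(K) \cong I/\n I$ is the class of $\pm f$, so it is nonzero.

The functor $\RHom_\La(k, -)$ is an equivalence from $\Df(\La) = \thick(k)$ to the
perfect DG modules over $k[\chi]$, where $\chi$ has cohomological degree $2$. Since
$k[\chi]$ is a graded principal ideal domain, each object of $\Df(\La)$ is a finite
direct sum of shifts of $k$ and of the objects
\[ C_l := \cone \bigl( \chi^l : k \to k[2l] \bigr)[-1] , \qquad l \geq 1 . \]
Here $C_1 \cong \La$, and $C_l \in \thick(\La)$. The homology of $C_l$ has two basis
elements, in degrees $0$ and $2l - 1$. The same description holds in the presence of
any internal grading for which $f$ is homogeneous. The internal degrees of the two
basis elements then differ by $l \cdot \deg f$.

If $K$ has no summand that is a shift of $k$ in $\D(\La)$, then $K$ is perfect over
$S$, and hence so is $R$.

\begin{dfn}
An object $X \in \Df(K)$ is {\em short} if $X \cong Y \oplus Z$ in $\D(\La)$, where
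$Y$ is a nonzero sum of shifts of $k$, and $Z$ is a sum of shifts of objects $C_l$
whose two homology classes have consecutive weights.
\end{dfn}

In setting (L) the condition on $Z$ means that only $l = 1$ occurs. In setting (G) it
is automatic, because $2l - (2l - 1) = 1$.

\begin{lem} \label{lem:functional}
Let $X \in \Df(K)$ have homology in weights $\geq r$. Let $V$ be a finite sum of
shifts of $k$, all of weight $r$. Then every degree-preserving linear map
$\H(X) \to V$ is induced by a morphism $X \to V$ in $\D(K)$.
\end{lem}

\begin{proof}
In setting (L), use the truncation morphism $X \to \H_r(X)[r]$.

In setting (G), morphisms $X \to V$ correspond to linear maps
$\H(k \Lot_K X) \to V$. So it suffices to show that $\H(X) \to \H(k \Lot_K X)$ is
injective in weight $r$. Compute $k \Lot_K X$ by the bar construction. Its quotient by
$X$ has an exhaustive filtration with factors $(\bar{K}[1])^{\ot n} \ot_k X$ for
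$n \geq 1$, where $\bar{K}$ is the augmentation ideal. The homology of $\bar{K}[1]$
has weight $\geq 0$, so the homology of this quotient has weight $\geq r$. The
connecting homomorphism to $\H(X)$ raises weight by $1$, so its image has weight
$\geq r + 1$.
\end{proof}

\begin{lem} \label{lem:roof}
Let $X \in \Df(K)$ be short. There are morphisms $s : X' \to X$ and
$p : X' \to k[n]$ in $\Df(K)$, such that $\cone(s)$ is perfect over $S$, and $p$ is a
split epimorphism in $\D(S)$. If $X = K$, they can be chosen with $\cone(s) \neq 0$.
\end{lem}

\begin{proof}
We use induction on $\dim_k \H(X)$. Write $X \cong Y \oplus Z$ as in the definition,
and let $r$ be the least weight in $\H(X)$.

Suppose $Y$ has a summand $k[n]$ of weight $r$. By Lemma \ref{lem:functional} there is
a morphism $p : X \to k[n]$ in $\D(K)$ that is nonzero on the homology of this
summand. The composition $k[n] \to X \to k[n]$ in $\D(\La)$ is then invertible, and we
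take $s$ to be the identity.

Otherwise, let $Z_0$ be the sum of those summands of $Z$ that have a class of weight
$r$, and write $X \cong Z_0 \oplus X_0$ in $\D(\La)$. Then
$\H(Z_0) = V_r \oplus V_{r+1}$, with $V_w$ of weight $w$, and $\H(X_0)$ has weight
$\geq r + 1$.

Use Lemma \ref{lem:functional} to realize the projection $\H(X) \to V_r$ in $\D(K)$,
and let $X_1 \to X$ be its fiber. Then $\H(X_1) = V_{r+1} \oplus \H(X_0)$. Use the
lemma again to realize the projection $\H(X_1) \to V_{r+1}$, and let $X_2 \to X_1$ be
its fiber. The morphism $X_2 \to X$ of $\D(K)$ maps $\H(X_2)$ bijectively onto
$\H(X_0)$. It follows that the compositions
\[ X_2 \to X \to X_0 \qquad \text{and} \qquad Z_0 \to X \to \cone(X_2 \to X) \]
are isomorphisms in $\D(\La)$. So $X_2$ is short, and $\cone(X_2 \to X)$ is perfect
over $S$. Apply the induction hypothesis to $X_2$, and compose with $X_2 \to X$.

For $X = K$, the weight $0$ part of the homology is spanned by $1$. This class is not
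in $\H(Y)$, since $z \cdot 1 \neq 0$. So the second case occurs at least once, and
$\dim_k \H(X') < \dim_k \H(K)$.
\end{proof}

\begin{prop} \label{prop:short}
If $K$ is short, then over the completion of $R$ there is a nonzero complex $M$ with
finite length cohomology, and a morphism $K \to K^\vee[i]$ modulo $\thick(M)$ that is
nonzero.
\end{prop}

\begin{proof}
Take $s : X' \to K$ and $p : X' \to k[n]$ from Lemma \ref{lem:roof}. Restrict them to
$R$; in setting (G), also forget the grading and complete. Put $C := \cone(s)$ and
$M := C \oplus C^\vee$.

On $R$-complexes, Matlis duality over $R$ agrees with Matlis duality over $S$. The
ring $S$ is Gorenstein, so $C^\vee$ is a shift of $\RHom_S(C, S)$, and is perfect over
$S$. Therefore restriction induces a functor
\[ \Df(R)/\thick(M) \to \Df(S)/\thick(S) . \]
Both $s$ and $s^\vee$ are invertible modulo $\thick(M)$. So the diagram
\[ K \xleftarrow{\ s\ } X' \xrightarrow{\ p\ } k[n]
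\xrightarrow{\ p^\vee[2n]\ } X'^\vee[2n] \xleftarrow{\ s^\vee[2n]\ } K^\vee[2n] \]
defines a morphism $K \to K^\vee[2n]$ there. Over $S$, the morphism $p$ is a split
epimorphism, and hence $p^\vee$ is a split monomorphism. Since $f \in \n^2$, the ring
$S$ is singular, and $k \neq 0$ in $\Df(S)/\thick(S)$. So the image of our morphism in
that category is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:classes}}]
In case (a), take the complex $M$ from the proof of Theorem \ref{thm:ci}, and apply
Corollary \ref{cor:main}.

In the other cases it suffices to find $f$ such that $K$ is short. Indeed, the
morphism of Proposition \ref{prop:short} is then given by a diagram of complexes with
finite length cohomology, so it is defined over $A_\m$. It is nonzero in $\Q_\m$,
because it is nonzero after completion. Theorem \ref{thm:main} then applies.

\medskip \noindent
(b) We use setting (L), with any $f \in I \setminus \n I$. By
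\cite[Theorem 2.3]{Av}, the DG algebra $K$ is linked by quasi-isomorphisms to a
trivial extension $k \ltimes V$ with zero differential. So the fiber of $K \to k$ in
$\D(K)$ is $V = \H_{\geq 1}(K)$, a sum of shifts of $k$. Let $Y \subset V$ be a graded
complement to the line spanned by $z \cdot 1$. Then $\La \oplus Y \to K$ is an
isomorphism in $\D(\La)$. Also $Y \neq 0$, since $I$ is not principal.

\medskip \noindent
(c) We use setting (L). As $R$ is not a complete intersection, two distinct minimal
monomial generators $f, g$ of $I$ have a common factor. The rings $R$ and $S$ are
obtained from their polarizations by dividing out the same regular sequence of linear
forms. So polarizing does not change $K$ as an object of $\D(\La)$, and we may assume
that $I$ is squarefree.

Decompose $K$ in $\D(\La)$ compatibly with the grading by monomials. By the Taylor
resolution, only squarefree monomials occur as degrees in $\H(K)$. A summand of type
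$C_l$ has classes in degrees $u$ and $u f^l$, for some monomial $u$. This forces
$l = 1$. The degree $g$ occurs in $\H_1(K)$. It cannot be $u$, since $g f$ is not
squarefree, and it cannot be $u f$, since $f$ does not divide $g$. So it comes from a
summand that is a shift of $k$.

\medskip \noindent
(d) Every class in $I/\n I$ is represented by a quadric. By Theorem \ref{thm:variety}
there is a nonzero quadric $f \in I$ with $\pd_S R = \infty$. In setting (G), $K$
therefore has a summand that is a shift of $k$. The other condition is automatic.

\medskip \noindent
(e) We use setting (L). By Theorem \ref{thm:variety} we can choose $f$ with
$\pd_S R = \infty$, so $K$ has a summand that is a shift of $k$. Let $F \to R$ be the
minimal resolution. An element of $F_1$ with boundary $f$ defines a DG algebra
homomorphism $K(Q; f) \to F$. We get quasi-isomorphisms
\[ K \leftarrow K(Q; \bx) \ot_Q F \to k \ot_Q F \]
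of DG modules over $K(Q; \bx, f)$. The last term is a graded $\La$-module with zero
differential. It is therefore a sum of shifts of $k$ and of $\La$.
\end{proof}

\begin{rem} \label{rem:open}
The natural final statement is that a noetherian ring is locally a complete
intersection if and only if $\Ext_B(P) \cong \what{A}$ for every $M \in \Df(A)$. We
have proved it only under the assumptions of Theorem \ref{thm:classes}, and we know no
counterexample. By Theorem \ref{thm:main}, it would suffice to find, over every local
ring that is not a complete intersection, a nonzero $M$ with finite length cohomology
and a nonzero morphism $K \to K^\vee[i]$ modulo $\thick(M)$. Lemma \ref{lem:roof} does
not do this in general. A summand $C_l$ with $l \geq 2$ may have other homology classes
lying between its own two, and then our induction cannot remove it.
\end{rem}

\begin{rem} \label{rem:history}
The previously known positive results that are closest to ours are instances of
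Proposition \ref{prop:proxy}. They include \cite[Proposition 4.20]{DGI1}, the
corollaries on regular rings in \cite{Ef}, the main theorem of \cite{PSY2}, and the
theorem of Minamoto \cite{Mi} for $M = A/\a$ when all $A/\a^n$ lie in $\thick(A/\a)$.
The proxy-small case of $M = A/\a$ is recorded in \cite{Gr}, and the case
$A \in \thick(M)$ for DG algebras is in \cite{BGO}. In particular, the implication
(1) $\Rightarrow$ (2) of Theorem \ref{thm:ci} only combines known results. Efimov
\cite{Ef} also shows by example that the conclusion can fail for $M = A/\a$.

Briggs, Iyengar and Stevenson \cite{BIS} characterize proxy-small objects by the
behavior of $\RHom_A(P, -) \Lot_B P$ on the whole of $\D(A)$. The double centralizer
sees this functor only at the dualizing complex, and only along the cosupport. This is
why Theorem \ref{thm:main} holds for more complexes than the proxy-small ones.
Restricting to a hypersurface in order to bound a thick subcategory is an idea from the
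theory of support varieties, used in \cite{Po1} and \cite{BGP}. As far as we know,
Theorem \ref{thm:main}, its converse statements in Corollary \ref{cor:main}, and
Theorem \ref{thm:classes} are new.
\end{rem}

\end{document}
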